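\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\kk{\mathfrak{k}}
\newcommand\lv{\mathfrak{l}}
\newcommand\bb{\mathfrak{b}}
\newcommand\nn{\mathfrak{n}}
\newcommand\cs{\mathfrak{t}}
\newcommand\si{\mathfrak{s}}
\newcommand\GG{\mathbf{G}}
\newcommand\BB{\mathbf{B}}
\newcommand\F{\mathcal{F}}
\newcommand\A{\mathcal{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\ad{\mathrm{ad}\,}
\newcommand\z{\mathbb{Z}_2\times\mathbb{Z}_2}
\newcommand\p{\partial}
\newcommand\vp{\varphi}

\begin{document}

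\title{Complete integrability of the geodesic flow\\ on $\Gamma$-symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolsinov and Jovanovi\'c conjectured that the geodesic flow of a compact normal homogeneous space is completely integrable by means of integrals polynomial in the momenta. We construct such integrals, with complex coefficients, on every $\Gamma$-symmetric space $G/H$ with $G$ semisimple and $H$ connected, for every finite abelian group $\Gamma$, and we lift them to commuting differential operators. For compact $G$ the integrals can be chosen real, except possibly when the pair $(E_8,\mathrm{SU}(3)^4)$ is involved. Real integrals exist on all $\Z_2^k$-symmetric and all $k$-symmetric spaces of this kind, compact or not. The same method proves the conjecture of Panyushev and Yakimova that every periodic contraction of a semisimple Lie algebra $\g$ has index equal to the rank of $\g$.
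\end{abstract}

\section{Introduction}\label{sI}

Let $\Gamma$ be a finite abelian group of automorphisms of a connected Lie group $G$. If $H$ is an open subgroup of the group of fixed points, $M=G/H$ is called a \emph{$\Gamma$-symmetric space}. The notion is due to Lutz \cite{L}. It gives the symmetric spaces for $\Gamma=\Z_2$ and the $k$-symmetric spaces for $\Gamma=\Z_k$. For $\Gamma=\z$ and $G$ simple, these spaces were classified by Bahturin and Goze \cite{BG} and by Kollross \cite{Ko}. Suppose that $G$ is semisimple. A nondegenerate invariant symmetric form on its Lie algebra, nondegenerate on that of $H$, induces a \emph{normal} pseudo-Riemannian metric on $M$. The Killing form is an example, and its geodesics are those of the canonical connections described in \cite{BG}. The geodesic flow is \emph{completely integrable} if it has $\dim M$ independent first integrals in involution.

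On a symmetric space the $G$-invariant functions on $T^*M$ commute, and so do the invariant differential operators. This leads to complete integrability with integrals polynomial in the momenta (Thimm \cite{T}, Mishchenko \cite{M}). On a $\Gamma$-symmetric space this commutativity is lost, and one has to find a large enough commutative subalgebra. Bolsinov and Jovanovi\'c proved that every compact normal homogeneous space is completely integrable with smooth integrals \cite{BJ1}, and conjectured that polynomial integrals always exist, see \cite{BJ2}. This has been verified for a number of families, among them the Stiefel manifolds and the adjoint orbits \cite{BJ2}, \cite{MP}, certain suborbits such as $\mathrm{SO}(n)/\mathrm{SO}(k_1)\times\dots\times\mathrm{SO}(k_r)$ \cite{DGJ}, \cite{My}, and the Ledger--Obata spaces \cite{J}. Further cases, coming from chains of subalgebras, are in \cite{JSV}. The main difficulty is to prove that a commutative family remains complete when it is restricted to a set of singular elements of the Lie algebra.

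In this paper we treat all $\Gamma$-symmetric spaces of semisimple groups at once (Theorem \ref{tmain}). The commutative families are not new: they are the shifts of argument of Mishchenko and Fomenko \cite{MF} and the algebras attached to periodic automorphisms by Panyushev and Yakimova \cite{PY1}, combined along a chain as in \cite{T}. What we prove is that they are complete in a strong sense: \emph{every} level set is isotropic, in \emph{every} coadjoint orbit. This property needs no genericity assumption and passes through chains. Its proof is inspired by the arguments of Faltings \cite{Fa} and Ginzburg \cite{Gi} for the nilpotent fibre of the Hitchin map. It also gives the equality $\mathrm{ind}\,\g_{(0)}=\mathrm{rk}\,\g$ for periodic contractions (Theorem \ref{tindex}), which was conjectured, and established for several classes of automorphisms, in \cite{PY2}.

The classification of Lie algebras is used only to obtain real integrals for compact groups. There one case is left open: on $E_8/\mathrm{SU}(3)^4$, and on spaces involving this pair, we obtain only complex-valued integrals. We do not settle the conjecture of Bolsinov and Jovanovi\'c for arbitrary subgroups $H$.

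\section{Isospectral families}\label{sIso}

\subsection{Definition}

In Sections \ref{sIso} and \ref{sCom}, $\g$ is a complex reductive Lie algebra and $\GG$ its group of inner automorphisms. The symmetric algebra $S(\g)$ is the algebra of polynomials on $\g^*$, with the bracket $\{f,f'\}(x)=x([d_xf,d_xf'])$. We put $I(\g)=S(\g)^{\g}$. The coadjoint action is $(\xi\cdot x)(b)=-x([\xi,b])$. When convenient, $\g^*$ is identified with $\g$ by a nondegenerate invariant symmetric form $\langle\,,\rangle$.

By a \emph{differential field} we mean a field $K\supset\C$ with two $\C$-linear derivations $\p_1,\p_2$. An element killed by both is a \emph{constant}. The derivations extend uniquely to the algebraic closure $\overline K$, and an element algebraic over the constants is a constant.

\begin{definition}
An element $x\in\g^*\otimes K$ is \emph{isospectral} if $f(x)$ is constant for all $f\in I(\g)$.
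\end{definition}

The invariants take given values on only finitely many coadjoint orbits \cite{Kos}. Apply this over the algebraically closed field of constants of $\overline K$. It follows that an isospectral $x$ has the form
\begin{equation}\label{econ}
x=\kappa\cdot c,\qquad \kappa\in\GG(\overline K),\quad c\ \mbox{constant}.
\end{equation}
So the linear equations $\p_ix=\xi_i\cdot x$ have the solutions $\xi_i=(\p_i\kappa)\kappa^{-1}$ over $\overline K$, and hence have solutions in $\g\otimes K$. We set
$$\Omega(x)=\Omega_\g(x)=x([\xi_1,\xi_2])\in K .$$
This does not depend on the choice of the solutions. If $x$ is the generic point of an irreducible subvariety of a coadjoint orbit, $\Omega(x)$ is the value of the Kirillov--Kostant form on the vector fields $\p_1,\p_2$. Clearly $\Omega$ vanishes on constants, is preserved by automorphisms of $\g$, and satisfies $\Omega(\lambda x)=\lambda\Omega(x)$ for constant $\lambda$.

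\begin{lemma}\label{lgauge}
Let $y$ be isospectral, $\kappa\in\GG(K)$, $x=\kappa\cdot y$ and $\eta_i=(\p_i\kappa)\kappa^{-1}$. Then
\begin{equation}\label{egauge}
\Omega(x)-\Omega(y)=-(\p_1x)(\eta_2)+(\p_2x)(\eta_1)-x([\eta_1,\eta_2]).
\end{equation}
\end{lemma}

\begin{proof}
Write $\p_iy=\xi_i\cdot y$ and $\nu_i=\kappa(\xi_i)$. Then $\p_ix=(\eta_i+\nu_i)\cdot x$ and $x([\nu_1,\nu_2])=\Omega(y)$. From $\nu_i\cdot x=\p_ix-\eta_i\cdot x$ we get
$$x([\nu_1,\eta_2])=-(\p_1x)(\eta_2)-x([\eta_1,\eta_2]),\qquad
x([\eta_1,\nu_2])=(\p_2x)(\eta_1)-x([\eta_1,\eta_2]).$$
It remains to expand $\Omega(x)=x([\eta_1+\nu_1,\eta_2+\nu_2])$.
\end{proof}

\subsection{Families in a Borel subalgebra}

Fix a Borel subalgebra $\bb=\cs\oplus\nn$, with group $\BB\subset\GG$, and identify $\g^*$ with $\g$. The next lemma is a form of the known isotropy of orbital varieties, see \cite[Section 3.3]{CG}.

\begin{lemma}\label{lborel}
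If $x\in\bb\otimes K$ is isospectral then $\Omega(x)=0$.
\end{lemma}

\begin{proof}
We may assume $K=\overline K$. Since $\C[\cs]$ is integral over $I(\g)$, the $\cs$-component of an isospectral element of $\bb\otimes K$ is constant. So its derivatives lie in $\nn\otimes K$. As $\langle\nn,\bb\rangle=0$, the right side of (\ref{egauge}) vanishes for such an element whenever $\kappa\in\BB(K)$. Thus $\Omega$ is $\BB(K)$-invariant on the isospectral elements of $\bb\otimes K$.

In (\ref{econ}) we may take $c\in\bb\otimes K$. By the Bruhat decomposition, $\kappa=b_1wb_2$ with $b_1,b_2\in\BB(K)$ and $w\in\GG(\C)$. Hence
$$\Omega(x)=\Omega(b_1^{-1}\cdot x)=\Omega(wb_2\cdot c)=\Omega(b_2\cdot c)=\Omega(c)=0,$$
as required.
\end{proof}

\subsection{Families depending on a parameter}

The dimension of the orbit can jump when a parameter varies, and the solutions $\xi_i$ may then have poles. We show that $\Omega$ has none.

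\begin{lemma}\label{llocal}
Let $K=\overline K$ and $c_1,c_2\in K$. Extend $\p_i$ to $K((z))$ as $D_i-c_i\,d/dz$, where $D_i$ applies $\p_i$ to the coefficients. If $L\in\g\otimes K[[z]]$ is isospectral, then $\Omega(L)\in K[[z]]$. If $c_1=c_2=0$, the constant term of $\Omega(L)$ is $\Omega(L(0))$.
\end{lemma}

\begin{proof}
The field $P$ of Puiseux series over $K$ is algebraically closed, and the same formula extends $\p_i$ to it. Let $\OO\subset P$ be the ring of series of order $\ge0$. The element $L$ lies in a Borel subalgebra of $\g\otimes P$, which is a $P$-point of $\GG/\BB$. As $\GG/\BB$ is projective, this point comes from an $\OO$-point. As $\GG\to\GG/\BB$ is locally trivial in the Zariski topology, it lifts to some $\kappa\in\GG(\OO)$. So $\kappa^{-1}\cdot L\in\bb\otimes\OO$, and Lemmas \ref{lgauge} and \ref{lborel} give
\begin{equation}\label{eloc}
\Omega(L)=-\langle\p_1L,\eta_2\rangle+\langle\p_2L,\eta_1\rangle-\langle L,[\eta_1,\eta_2]\rangle .
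\end{equation}
Here $\eta_i=\rho_i-c_i\sigma$, where $\rho_i=(D_i\kappa)\kappa^{-1}$ has order $\ge0$ and $\sigma=(d\kappa/dz)\kappa^{-1}$ has order $>-1$. The elements $L$ and $\p_iL$ have order $\geq0$. Since $[\sigma,\sigma]=0$, no term of (\ref{eloc}) contains $\sigma$ twice, so $\Omega(L)$ has order $>-1$. But $\Omega(L)\in K((z))$, and therefore $\Omega(L)\in K[[z]]$.

If $c_1=c_2=0$, we may put $z=0$ in (\ref{eloc}). The result is the right side of (\ref{egauge}) for $L(0)$ and $\kappa(0)$. It equals $\Omega(L(0))$, because $\kappa(0)^{-1}\cdot L(0)\in\bb\otimes K$.
\end{proof}

\begin{proposition}\label{ppol}
Let $K=\overline K$, and extend the derivations to $K(s)$ by $\p_is=0$. Let $L\in\g\otimes K[s]$ be isospectral, of degree at most $d$ in $s$. Then $\beta=\Omega(L)$ is a polynomial in $s$ of degree at most $d$, and $\beta(s_0)=\Omega(L(s_0))$ for all $s_0\in\C$.
\end{proposition}

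\begin{proof}
We know that $\beta\in K(s)$. For $s_0\in K$, apply Lemma \ref{llocal} with $z=s-s_0$ and $c_i=\p_is_0$. It shows that $\beta$ has no pole at $s_0$, and gives its value when $s_0\in\C$. The polynomial $z^dL(1/z)$ is also isospectral, since $I(\g)$ is graded. Hence $\Omega(z^dL(1/z))=z^d\beta(1/z)$ has no pole at $z=0$, that is, $\deg\beta\le d$.
\end{proof}

\section{Complete subalgebras}\label{sCom}

\subsection{Definition}

\begin{definition}\label{dcom}
Let $\h$ be a subalgebra of $\g$. An algebra $\F$ with $I(\g)\subset\F\subset S(\g)^\h$ is \emph{complete for $(\g,\h)$} if
\begin{enumerate}
\item $\{\F,\F\}=0$;
\item for every differential field $K$ and every $x\in\g^*\otimes K$ such that $x|_\h$ and all $f(x)$, $f\in\F$, are constant, we have $\Omega_\g(x)=0$.
\end{enumerate}
\end{definition}

Condition 2 implies that an irreducible subvariety of a coadjoint orbit, on which $\F$ and the restriction to $\h$ are constant, is isotropic. No regularity is assumed, either of the orbit or of the value in $\h^*$.

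\begin{lemma}\label{ltrans}
Let $\h\subset\kk\subset\g$ with $\kk$ reductive. If $\F_1$ is complete for $(\g,\kk)$ and $\F_2$ is complete for $(\kk,\h)$, then the algebra generated by $\F_1$ and $\F_2$ is complete for $(\g,\h)$.
\end{lemma}

\begin{proof}
Condition 1 holds because $\F_1$ commutes with $S(\kk)$. Let $x$ be as in condition 2, with $K=\overline K$. Then $x|_\kk$ is isospectral in $\kk$ and $\Omega_\kk(x|_\kk)=0$. By (\ref{econ}), $x|_\kk=\kappa\cdot c$ with $c$ constant, where $\kappa$ may be taken in the connected subgroup of $\GG$ with Lie algebra $[\kk,\kk]$. Put $y=\kappa^{-1}\cdot x$. Then $y|_\kk=c$, and $f(y)=f(x)$ for $f\in\F_1$. So $\Omega_\g(y)=0$. Since $\eta_1,\eta_2\in\kk\otimes K$, the right side of (\ref{egauge}) depends only on $x|_\kk$. Applying (\ref{egauge}) in $\g$ and in $\kk$, we find
$$\Omega_\g(x)-\Omega_\g(y)=\Omega_\kk(x|_\kk)-\Omega_\kk(c)=0 .$$
Thus $\Omega_\g(x)=0$.
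\end{proof}

\subsection{Gradings by a cyclic group}\label{sscyc}

Let $\theta$ be an automorphism of $\g$ of order $m$, trivial on the centre, and let $\zeta=e^{2\pi i/m}$. The eigenspaces $\g_j=\ker(\theta-\zeta^j)$ form a $\Z_m$-grading of $\g$. Choose the form $\langle\,,\rangle$ to be $\theta$-invariant. For $x=\sum x_j$ with $x_j\in\g_j$, put
$$x(s)=\sum_{j=0}^{m-1}s^jx_{-j}.$$
Let $\F_\theta$ be the algebra generated by the coefficients of the polynomials $s\mapsto f(x(s))$, $f\in I(\g)$. This algebra was studied in \cite{PY1}.

We recall the pencil of brackets associated with $\theta$. For $a\in\g_i$ and $b\in\g_j$ with $0\le i,j<m$, set
$$[a,b]_t=\left\{\begin{array}{ll}[a,b]&\mbox{if }i+j<m,\\ t\,[a,b]&\mbox{if }i+j\ge m.\end{array}\right.$$
For fixed $x$, the forms $B_t(a,b)=\langle x,[a,b]_t\rangle$ can be written $B_t=B_0+tB_\infty$, and $\g_0\subset\ker B_\infty$. Let $\vp_s$ act as $s^j$ on $\g_j$ for $0\le j<m$. Its transpose is $x\mapsto x(s)$, and for $s\neq0$ we have
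$$B_{s^{-m}}(a,b)=\langle x(s),[\vp_s^{-1}a,\vp_s^{-1}b]\rangle .$$
If $f\in I(\g)$, the differential at $x$ of the function $f_s(x)=f(x(s))$ is $\vp_s(d_{x(s)}f)$. Consequently
\begin{equation}\label{eker}
d_xf_s\in\ker B_{s^{-m}}\qquad(s\neq0).
\end{equation}

\begin{proposition}\label{pcyc}
The algebra $\F_\theta$ is complete for $(\g,\g_0)$.
\end{proposition}

\begin{proof}
We have $I(\g)\subset\F_\theta\subset S(\g)^{\g_0}$, because $x(1)=x$ and $x\mapsto x(s)$ commutes with $\ad\g_0$. Let $f,f'\in I(\g)$, and let $s,s'$ be nonzero with $s^m\ne s'^m$. By (\ref{eker}), $d_xf_s$ and $d_xf'_{s'}$ are orthogonal for two different forms $B_t$, and so for all of them. Taking $t=1$ gives $\{f_s,f'_{s'}\}=0$. Hence $\{\F_\theta,\F_\theta\}=0$.

Now let $x$ be as in condition 2, with $K=\overline K$. Then $x(s)$ is isospectral of degree less than $m$. By Proposition \ref{ppol}, $\beta(s)=\Omega(x(s))$ is a polynomial of degree less than $m$. So $\beta(0)$ is the mean of the values of $\beta$ at the $m$-th roots of unity. Since $x(\zeta^k)=\theta^{-k}x$, each of these values is $\Omega(x)$. Therefore $\Omega(x)=\beta(0)=\Omega(x_0)$, and this is zero because $x_0$ is constant.
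\end{proof}

\subsection{Centralizers}

Let $a\in\g$ be semisimple and let $\lv$ be its centralizer. Denote by $\F_a$ the algebra generated by the coefficients of the polynomials $s\mapsto f(x+sa)$, $f\in I(\g)$. It lies between $I(\g)$ and $S(\g)^\lv$, and $\{\F_a,\F_a\}=0$ by \cite{MF}.

\begin{proposition}\label{plevi}
The algebra $\F_a$ is complete for $(\g,\lv)$.
\end{proposition}

\begin{proof}
Let $x$ be as in condition 2, with $K=\overline K$. Its component $x'$ in $\lv$, along $[a,\g]$, is constant. By Proposition \ref{ppol}, $\Omega(x+sa)=\Omega(x)+\beta_1s$ for some $\beta_1\in K$. Hence $\Omega(L)=\beta_1+z\,\Omega(x)$ for $L=a+zx$. It suffices to show that $z^2$ divides $\Omega(L)$.

The operator $\ad a$ is invertible on $[a,\g]$. So successive conjugations by elements $\exp(z^j\ad u_j)$, $j=1,2,\dots$, produce $\kappa\in\GG(K[[z]])$ with $\kappa(0)=1$ and
$$\kappa^{-1}\cdot L=a+zy,\qquad y\in\lv\otimes K[[z]],\qquad y(0)=x'.$$
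Both $\eta_i=(\p_i\kappa)\kappa^{-1}$ and $\p_iL$ are divisible by $z$. By (\ref{egauge}), $\Omega(L)\equiv\Omega_\g(a+zy)$ modulo $z^2$.

Since $\lv$ contains a Cartan subalgebra of $\g$, the algebra $I(\lv)$ is integral over the restriction of $I(\g)$. So $a+zy$ is isospectral in $\lv$. The same is true of $y$, because $a$ is central in $\lv$. Choosing $\xi_1,\xi_2$ in $\lv\otimes K((z))$, we get $\Omega_\g(a+zy)=z\,\Omega_\lv(y)$. By Lemma \ref{llocal}, $\Omega_\lv(y)$ is a power series with constant term $\Omega_\lv(x')=0$.
\end{proof}

\subsection{Admissible subalgebras}\label{ssadm}

\begin{definition}\label{dadm}
A subalgebra $\h$ is \emph{admissible} in $\g$ if there is a chain $\g=\kk_0\supset\kk_1\supset\dots\supset\kk_r=\h$ in which each step $\kk\supset\kk'$ is of one of the following types:
\begin{enumerate}
\item[{\rm(I)}] $\kk'=\kk^\theta$ for an automorphism $\theta$ of finite order, trivial on the centre of $\kk$;
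\item[{\rm(II)}] $\kk'$ is the centralizer of a semisimple element of $\kk$;
\item[{\rm(III)}] $\kk'$ contains $[\kk,\kk]$.
\end{enumerate}
\end{definition}

All terms of such a chain are reductive. A step of type (II) is also of type (I), but the algebra $\F_a$ will be needed to obtain real integrals.

\begin{theorem}\label{tadm}
If $\h$ is admissible in $\g$, there is a complete algebra for $(\g,\h)$.
\end{theorem}

\begin{proof}
For steps of types (I) and (II), use Propositions \ref{pcyc} and \ref{plevi}. For a step of type (III), $I(\kk)$ is complete. Indeed, it contains the centre of $\kk$, so an element $x$ as in condition 2 is constant. Now apply Lemma \ref{ltrans}.
\end{proof}

\noindent{\bf Examples.} 1. If $\Gamma$ is a finite solvable group of automorphisms of $\g$, then $\g^\Gamma$ is admissible. Take a subnormal series $1=\Gamma_0\subset\dots\subset\Gamma_r=\Gamma$ with cyclic factors. Then $\g^{\Gamma_{i+1}}$ is the fixed algebra of one automorphism $\gamma$ of $\kk=\g^{\Gamma_i}$. It is reached by the step of type (I) for which $\theta=\gamma$ on $[\kk,\kk]$, followed by a step of type (III).

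\smallskip

2. An ideal $\h$ of an admissible subalgebra $\kk=\h\oplus\h'$ is admissible. Take the centralizer of a regular semisimple element of $\h'$, and then make a step of type (III). In particular, $0$ is admissible.

\smallskip

3. Let $\g=\g_e\oplus\g_a\oplus\g_b\oplus\g_c$ be a $\z$-grading, and use the chain $\g\supset\g_e\oplus\g_a\supset\g_e$. On the subspace $x_e=0$, the resulting algebra is generated by the coefficients of $f(x_a+s(x_b+x_c))$, $f\in I(\g)$, and the functions $f'(x_a)$, $f'\in I(\g_e\oplus\g_a)$.

\subsection{The index of a periodic contraction}

Let $\g$ be semisimple, and keep the notation of \ref{sscyc}. The space $\g$ with the bracket $[\,,]_0$ is the \emph{periodic contraction} $\g_{(0)}$. Its \emph{index} is the minimum over $x$ of the corank of $B_0$.

\begin{theorem}\label{tindex}
For every automorphism $\theta$ of finite order of a complex semisimple Lie algebra $\g$, we have $\mathrm{ind}\,\g_{(0)}=\mathrm{rk}\,\g$.
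\end{theorem}

\begin{proof}
For $t\ne0$ the bracket $[\,,]_t$ is isomorphic to that of $\g$. So $B_t$ has corank at least $\mathrm{rk}\,\g$ for $t\neq0$, and then also for $t=0$.

Let $\Phi$ be the map given by a finite set of generators of $\F_\theta$ together with $x\mapsto x_0$. Choose a regular semisimple $x$ at which $d\Phi$ has maximal rank. The fibre of $\Phi$ through $x$ lies in the orbit of $x$. It is smooth at $x$, with tangent space $\ker d_x\Phi$, and this space is isotropic by Proposition \ref{pcyc}. Let $W\subset\g$ be spanned by $\g_0$ and the $d_xf_s$, for $f\in I(\g)$ and $s\ne0$. If $B_1(a,W)=0$, then $a\cdot x\in\ker d_x\Phi$. Hence $B_1$ vanishes on the $B_1$-orthogonal space of $W$.

We use the Jordan--Kronecker normal form of a pencil of skew forms \cite{Th}. It gives a decomposition $\g=U'\oplus U''$, orthogonal for all forms of the pencil, where $U''$ is the sum of the Jordan blocks on which $B_0$ is degenerate. On $U''$ the forms $B_\infty$ and $B_t$, $t\ne0$, are nondegenerate. On $U'$ the form $B_0$ has the smallest corank in the pencil. By (\ref{eker}) and the inclusion $\g_0\subset\ker B_\infty$, we have $W\subset U'$. So $U''$ is orthogonal to $W$, and $B_1$ vanishes on $U''$. Therefore $U''=0$, and the corank of $B_0$ is at most that of $B_1$, which is $\mathrm{rk}\,\g$.
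\end{proof}

\subsection{Lifting to the enveloping algebra}

\begin{proposition}\label{pquant}
If $\h$ is admissible in $\g$, there is a commutative subalgebra $\A\subset U(\g)^\h$ whose algebra of symbols is complete for $(\g,\h)$.
\end{proposition}

The construction is that of the Gaudin algebras, see Rybnikov \cite{R} and, in the twisted case, Vicedo and Young \cite{VY}. We use two results on vertex algebras. Let $\g$ be semisimple and $(a|b)=-\frac12\mathrm{tr}(\ad a\,\ad b)$. Let $V=U(t^{-1}\g[t^{-1}])$ be the vacuum module of the affine algebra defined by this form, that is, at the critical level.

\smallskip

(A) (Feigin and Frenkel \cite{FF}, see also \cite{Fr}.) For each homogeneous $f\in I(\g)$ of degree $d$ there is $v_f\in V$ of filtration degree $d$ with $\g[t]v_f=0$, whose symbol is obtained from $f$ by replacing each $a\in\g$ by $at^{-1}$.

\smallskip

(B) (Li \cite{Li}.) Let $\widehat\g=\C\mathbf 1\oplus\bigoplus_{j\in\Z}\g_js^j$, with $\mathbf1$ central and
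$$[as^i,bs^j]=[a,b]s^{i+j}+\tfrac im\,\delta_{i+j,0}\,(a|b)\mathbf1 .$$
Consider a $\widehat\g$-module on which $\mathbf1$ acts as the identity and each vector is killed by $\g_js^j$ for large $j$. It is a twisted $V$-module, in which the vertex operator of $at^{-1}$ is $a(z)=\sum_j(a_js^j)z^{-j/m-1}$.

\smallskip

The twisted Jacobi identity has two standard consequences. If $\g[t]v=0$, the vertex operator $Y(v,z)$ commutes with $\widehat\g$. The vertex operator of a monomial of length $d$ is the corresponding normally ordered product of derivatives of the fields $a(z)$, plus shorter such products multiplied by powers of $z$.

\medskip

\begin{proof}[Proof of Proposition \ref{pquant}]
We may use a chain with steps of types (I) and (III) only. Commutative subalgebras of the algebras $U(\kk_i)^{\kk_{i+1}}$ commute with each other, and the symbols of a commutative algebra are in involution. So, by Lemma \ref{ltrans}, it is enough to lift the complete algebra of a single step. For type (III) take the centre of $U(\kk)$. For type (I) we may split off the centre and assume that the larger algebra is a semisimple $\g$.

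Let $N$ be the quotient of $U(\widehat\g)$ by the left ideal generated by $\mathbf1-1$ and the $\g_js^j$, $j>0$. Then (B) applies to $N$, and $N$ is identified with $U(\widehat\g_-)$, where $\widehat\g_-=\bigoplus_{j\le0}\g_js^j$. The coefficients of $Y(v_f,z)$ are $\widehat\g$-endomorphisms of $N$, so they are right multiplications by elements of $U(\widehat\g_-)$. On any finite set of vectors each of them acts as an element of $U(\widehat\g)$, so it commutes with all $\widehat\g$-endomorphisms. These include the right multiplications by $\g_0$. Thus the coefficients of $Y(v_f,z)1$, for all $f$, are commuting elements of $U(\widehat\g_-)^{\g_0}$.

Let $\A$ be generated by their images under the homomorphism $\widehat\g_-\to\g$ given by $s=1$. Only the modes with $j\le0$ contribute to the symbol of degree $d=\deg f$. With $u=z^{1/m}$, the symbol of the image of $z^dY(v_f,z)1$ is therefore
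$$f\Big(\sum_{j\ge0}u^jx_{-j}\Big)=(1-u^m)^{-d}f(x(u)).$$
The coefficients of this series span the same space as those of $f(x(u))$. So the symbols of $\A$ contain $\F_\theta$.
\end{proof}

\section{Real forms}\label{sReal}

\subsection{Real chains}

Now let $\g$ and $\h$ be the complexifications of real Lie algebras $\g_\R\supset\h_\R$. All the forms $\langle\,,\rangle$ are chosen real.

\begin{definition}
A step in Definition \ref{dadm} is \emph{real} if $\kk,\kk'$ are defined over $\R$ and it is of type {\rm(I)} with $\theta$ a real involution, of type {\rm(II)} for a real element, or of type {\rm(III)}. A \emph{real chain} consists of real steps, possibly followed by one last step of type {\rm(I)} in which $\theta$ is real and of arbitrary order.
\end{definition}

\begin{lemma}\label{lconj}
If $\g$ and $\h$ are joined by a real chain, the restriction of the algebra of Theorem \ref{tadm} to $\{x\in\g_\R^*\mid x|_{\h_\R}=0\}$ is stable under complex conjugation.
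\end{lemma}

\begin{proof}
The algebra of a real step is generated by real polynomials. In the last step we have $x_0=0$ and $\overline{x_j}=x_{-j}$, so $\overline{x(s)}=\bar s^{\,m}x(1/\bar s)$. Let $f$ be a real homogeneous invariant of degree $d$. Then the conjugate of the coefficient of $s^j$ in $f(x(s))$ is the coefficient of $s^{md-j}$.
\end{proof}

By Example 2, $\g$ is joined to $0$ by real steps. Suppose next that $\h_\R=\g_\R^\Gamma$, where $\Gamma$ is a finite abelian group whose subgroup of elements of odd order is cyclic, with generator $\gamma$. As in Example 1, real steps lead to the fixed algebra of the Sylow $2$-subgroup. A step of type (III) replaces the centre by its $\gamma$-fixed part, and $\gamma$ gives the last step. So a real chain exists in this case, for any real form. For compact forms we now treat an arbitrary $\Gamma$.

\subsection{Abelian groups of odd order}

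By Kac's description of the automorphisms of finite order \cite[Chapter 8]{Kac}, those of a complex simple Lie algebra $\si$ with semisimple fixed algebra correspond to single nodes of affine diagrams. Those of odd order $q>1$ are listed in Table 1. They are inner, except in type $D_4$, where they are outer.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\si$ & $\dim\si$ & $q$ & fixed algebra & its dimension\\
\hline\hline
$D_4$ & $28$ & $3$ & $G_2$, \ $A_2$ & $14$, \ $8$\\ \hline
$G_2$ & $14$ & $3$ & $A_2$ & $8$\\ \hline
$F_4$ & $52$ & $3$ & $2A_2$ & $16$\\ \hline
$E_6$ & $78$ & $3$ & $3A_2$ & $24$\\ \hline
$E_7$ & $133$ & $3$ & $A_2+A_5$ & $43$\\ \hline
$E_8$ & $248$ & $5$ & $2A_4$ & $48$\\ \hline
$E_8$ & $248$ & $3$ & $A_8$, \ $A_2+E_6$ & $80$, \ $86$\\ \hline
\end{tabular}

\medskip

\textit{Table 1}
\end{center}

\begin{lemma}\label{lodd}
Let $\Delta\subset\mathrm{Aut}\,\si$ be a finite abelian group of odd order, such that the fixed algebra of each of its subgroups is semisimple or zero. Then either $\Delta$ is cyclic, or $\si$ has type $E_8$, $\Delta=\Z_3\times\Z_3$ and $\si^\Delta$ has type $4A_2$.
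\end{lemma}

\begin{proof}
By Table 1, $\Delta$ is an elementary abelian $q$-group with $q=3$ or $5$. In type $D_4$ it embeds in the group of outer automorphisms, so it is cyclic. In the other types, suppose that $\Delta$ contains $E=\Z_q\times\Z_q$. A nontrivial character of $E$ is trivial on exactly one of the $q+1$ subgroups $C$ of order $q$. Hence
$$\sum_C\dim\si^C=\dim\si+q\dim\si^E .$$
For the last six rows of the table this gives $\dim\si^E=6,\,4,\,6,\,13,\,8$ and $\dim\si^E\le32$, respectively.

On the other hand, $\si^E$ is the fixed algebra of an automorphism of $\si^C$ of order dividing $q$, and it is semisimple. As type $A$ does not occur in the first column, this automorphism is trivial on each ideal of type $A$ that it preserves. If all simple ideals of $\si^C$ have type $A$, it follows that $\si^E=\si^C$, or that $\si^C=3A_2$ and $\dim\si^E=8$. This contradicts the values found above. So $\si=E_8$, and every $\si^C$ is $A_2+E_6$. Then $\dim\si^E=32$ and $\si^E=4A_2$.

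Each nontrivial element of $\Delta$ now has trace $86-81=5$ on $\si$. A subgroup $\Z_3^3$ would have a fixed algebra of dimension $(248+26\cdot5)/27=14$. But a semisimple fixed algebra of an automorphism of $4A_2$ of order dividing $3$ has dimension $32$ or $16$. Hence $\Delta=E$.
\end{proof}

\subsection{Compact forms}

We call a compact pair $(\g_\R,\h_\R)$ \emph{exceptional} if $\g_\R$ has an ideal of type $E_8$ in which the projection of $\h_\R$ has type $4A_2$.

\begin{proposition}\label{preal}
Let $\g_\R$ be compact semisimple and $\h_\R=\g_\R^\Gamma$, with $\Gamma$ finite abelian. If the pair is not exceptional, $\g$ and $\h$ are joined by a real chain.
\end{proposition}

\begin{proof}
Consider the subalgebras $\kk$ reached from $\g$ by real steps, for which $\h_\R=\kk_\R^\Delta$ with $\Delta$ some finite abelian group of automorphisms of $\kk_\R$. Choose such a $\kk$ of minimal dimension. Then $\Delta$ is trivial on the centre of $\kk$, since otherwise we could make a step of type (III). Split $[\kk,\kk]$ into the sums of the $\Delta$-orbits of simple ideals. We may replace $\Delta$ by the product of its restrictions to these summands.

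Suppose that an orbit $\si_1,\dots,\si_r$ has $r>1$. Choose $\delta_j\in\Delta$ with $\delta_j\si_1=\si_j$. The diagonal $\{\sum_j\delta_ju\mid u\in\si_1\}$ is reached from $\bigoplus\si_j$ by $r-1$ real involutions, each exchanging two isomorphic ideals. The stabilizer of $\si_1$ acts on this diagonal, with fixed algebra $\h\cap\bigoplus\si_j$. This contradicts minimality. So $\Delta$ is a product of groups $\Delta_\si\subset\mathrm{Aut}\,\si$, one for each simple ideal $\si$ of $\kk$.

If $\Delta_\si$ contained an involution, its fixed algebra would be $\Delta$-stable, contain $\h$, and be reached by a real step. So $\Delta_\si$ has odd order. Suppose that the fixed algebra in $\si$ of a subgroup of $\Delta_\si$ has a nonzero centre $\mathfrak z$. The centralizer of $\mathfrak z$ in $\kk$ is proper, is $\Delta$-stable and contains $\h$. It is the centralizer of a generic real element of $\mathfrak z$, so it too is reached by a real step. This again contradicts minimality, and thus Lemma \ref{lodd} applies to each $\Delta_\si$.

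If all the groups $\Delta_\si$ are cyclic, the product $\theta$ of their generators has $\kk^\theta=\h$ and gives the last step. Otherwise $\kk$ has an ideal $\si$ of type $E_8$ with $\h\cap\si$ of type $4A_2$. A proper symmetric or Levi subalgebra of a simple Lie algebra has no ideal of type $E_8$. Going back along the chain, we see that $\si$ projects isomorphically onto a simple ideal of $\g$. The other ideals of $\kk$ commute with $\si$, so they project to zero there. Hence the pair is exceptional.
\end{proof}

\section{The geodesic flow}\label{sFlow}

Let $G$ be a connected real semisimple Lie group and $H$ a closed connected subgroup, with Lie algebras $\g_\R$ and $\h_\R$. Put $M=G/H$ and $n=\dim M$. The cotangent bundle $T^*M$ is the quotient by $H$ of the set of pairs $(g,x)\in G\times\g_\R^*$ with $x|_{\h_\R}=0$. Its moment map is $(g,x)\mapsto g\cdot x$. We call complex-valued functions \emph{independent} if their differentials are linearly independent over $\C$ on a dense open set.

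\begin{proposition}\label{pflow}
Let $\F$ be complete for $(\g,\h)$ and $\F'$ complete for $(\g,0)$. The functions
\begin{equation}\label{eint}
f(x),\quad f\in\F,\qquad\mbox{and}\qquad f'(g\cdot x),\quad f'\in\F',
\end{equation}
on $T^*M$ are polynomial on the fibres and in involution, and $n$ of them are independent.
\end{proposition}

\begin{proof}
The functions of the first kind are well defined because $H$ is connected. They are $G$-invariant, so they commute with those of the second kind. Within each kind the bracket is, up to sign, the bracket of $S(\g)$. So all these functions are in involution.

Consider them on the complex variety $X=\{(g,x)\in\GG\times\g^*\mid x|_\h=0\}$. This is a coisotropic subvariety of $T^*\GG$, of dimension $\dim\g+n$. The canonical $1$-form is $\lambda=y(dg\,g^{-1})$, where $y=g\cdot x$, and $d\lambda$ has rank $2n$ on $X$.

Let $Y$ be an irreducible component of a common level set of the functions (\ref{eint}) in $X$. Take for $K$ its field of rational functions, and for $\p_1,\p_2$ any two partial derivatives with respect to a transcendence basis. By completeness, $\Omega(x)=\Omega(y)=0$. Put $\eta_i=(\p_ig)g^{-1}$. Then $\p_1\eta_2-\p_2\eta_1=[\eta_1,\eta_2]$, and Lemma \ref{lgauge} gives
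$$d\lambda(\p_1,\p_2)=(\p_1y)(\eta_2)-(\p_2y)(\eta_1)+y([\eta_1,\eta_2])=\Omega(x)-\Omega(y)=0 .$$
So $d\lambda$ vanishes on $Y$, and $\dim Y\le\dim X-n$. Hence $n$ of the functions are algebraically independent on $X$. Their differentials are independent on a nonempty Zariski open set. Since $G$ is connected, this set contains a dense open part of the real pairs $(\mathrm{Ad}\,g,x)$.
\end{proof}

The Hamiltonian of the geodesic flow of a normal metric is given by a quadratic element of $I(\g)$. It is one of the functions (\ref{eint}), so they are all first integrals. The Laplace operator is given by the corresponding element of the centre of $U(\g)$. We can now state the main result.

\begin{theorem}\label{tmain}
Let $\Gamma$ be a finite abelian group and $M=G/H$ a $\Gamma$-symmetric space of dimension $n$, with $G$ semisimple and $H$ connected. Give $M$ a normal metric.
\begin{enumerate}
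\item[{\rm(a)}] The geodesic flow has $n$ independent complex-valued first integrals in involution, polynomial in the momenta.
\item[{\rm(b)}] There are $n$ commuting differential operators on $M$, with complex coefficients and independent principal symbols, which commute with the Laplace operator.
\item[{\rm(c)}] The integrals in {\rm(a)} can be chosen real if the elements of odd order of $\Gamma$ form a cyclic group. They can also be chosen real, for any $\Gamma$, if $G$ is compact and the pair $(\g_\R,\h_\R)$ is not exceptional.
\end{enumerate}
Statements {\rm(a)} and {\rm(b)} hold more generally whenever $\h$ is admissible in $\g$.
\end{theorem}

\begin{proof}
The subalgebras $\h=\g^\Gamma$ and $0$ are admissible, by Examples 1 and 2. So (a) follows from Theorem \ref{tadm} and Proposition \ref{pflow}.

For (b), take the algebras $\A\subset U(\g)^\h$ and $\A'\subset U(\g)$ given by Proposition \ref{pquant} for $\h$ and for $0$. The first acts on functions on $M$ by $G$-invariant operators, and the second through the action of $G$ on $M$. These operators commute with each other and with the centre of $U(\g)$. Apply Proposition \ref{pflow} to the two algebras of symbols. The $n$ independent functions can be chosen to come from homogeneous symbols. Being nonzero, they are then, up to sign, the principal symbols of the corresponding operators.

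In the cases listed in (c), Section \ref{sReal} joins $\g$ to $\h$ by a real chain, and to $0$ by real steps. By Lemma \ref{lconj}, the algebra generated by the functions (\ref{eint}) is stable under complex conjugation. It is therefore spanned by real functions, and $n$ of these are independent.
\end{proof}

\end{document}
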